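\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ej}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\pt}[1]{\mathbf{#1}}

\title{Tropical constructions with cycles\\ and a stable Pappus' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tabera proved that a linear geometric construction commutes with
tropicalization, for all input data, when its construction graphs
are trees. For plane constructions from four points we replace this
hypothesis by a necessary and sufficient one, and we show that every
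such construction can be rearranged to satisfy it. With five points
no such rearrangement exists in general, and with arbitrarily many
points the property is coNP-hard to decide. We also prove that the
three lines of the constructive Pappus' theorem share a unique stable
point, and we give a formula for it.
\end{abstract}

\section{Introduction}
Incidence theorems are a basic test of how much projective geometry
survives tropicalization. Richter-Gebert, Sturmfels and Theobald
\cite{RGST} found that Pappus' theorem fails in the tropical plane if
its hypotheses are given as a list of incidences. They conjectured
that it holds if the configuration is built by stable joins and
stable intersections. Tabera \cite{Tab05} deduced this conjecture
from his \emph{General Lift} theorem: if the ancestors of each element
of a construction form a tree, then for every tropical input the
tropical construction is the image of the classical one, performed on
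a general lift. Such constructions are called \emph{admissible}.

In \cite{Tab11} he extended the method to plane curves, and gave tests
that apply to individual inputs. Brandt, Jones, Lee and Ranganathan
\cite{BJLR} proved a universality theorem for a different problem,
that of realizing incidence data by tropical lines. To our knowledge,
admissibility has remained the only general condition that guarantees
a lift for \emph{every} input of a linear construction. It is a severe
condition, since an element may use each input only once. In
particular, it reaches only finitely many elements from given inputs.
Our aim is to find out what happens when cycles are allowed.

We use the semiring $(\R,\max,+)$ and the field $\K$ of generalized
Puiseux series in $t$, with complex coefficients and well-ordered sets
of real exponents. For $x\in\K^*$, $T(x)$ is minus the order of $x$
and $Pc(x)$ is its principal coefficient. We put $T(0)=-\infty$.
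Points and lines of the tropical plane are vectors in $\R^3$, up to
adding a constant to all coordinates. The point $p$ lies on the line
$l$ if $\max_k(p_k+l_k)$ is attained at least twice. By \cite{RGST},
the stable join of two points and the stable intersection of two lines
are both given by
\[x\otimes y=\bigl(\max(x_2+y_3,x_3+y_2),\ \max(x_1+y_3,x_3+y_1),\
\max(x_1+y_2,x_2+y_1)\bigr).\]
We call a construction \emph{liftable} if every tropical input has a
lift on which the classical construction tropicalizes to the tropical
one. This turns out to be equivalent to the full conclusion of the
General Lift theorem, and to a finite list of identities between
Newton polytopes.

Our first main result describes the liftable constructions from four
points. They are exactly those that create no unintended incidence
with the six sides and the seven intersection points of the complete
quadrangle (theorem \ref{four}). It follows that \emph{every}
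construction from four points becomes liftable after adding at most
twelve steps and changing the parents of some elements (theorem
\ref{rewire}). So, for four points, any ruler configuration transfers
to the tropical plane, with no hypothesis on its graph. The number
four is optimal (proposition \ref{five}). These constructions can also
be used as blocks in place of single steps, which gives a strict
extension of the General Lift theorem in the plane (theorem
\ref{general}).

One would like an equally simple description for any number of points.
Our second main result is that deciding liftability is coNP-hard
(theorem \ref{hard}). Unless $\mathrm{P}=\mathrm{NP}$, no condition
that can be tested in polynomial time, as the tree condition can, is
both necessary and sufficient.

The third concerns Pappus' theorem itself. It is pointed out in
\cite{Tab05} that the theorem proved there gives three lines with
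non-empty intersection, and does not assert a common point that is
stable under perturbations. We show that there is exactly one such
point. It is the coordinatewise minimum of the three pairwise stable
intersections (theorem \ref{pappus}).

Section 2 contains the general facts on liftability, including a sense
in which the tree condition is necessary (\ref{subdiv}). Section 3
treats four points, Section 4 the decision problem and Section 5
Pappus' theorem. Section 4 depends on Section 3, while Section 5 needs
only the notation of Section 2. In Section 6 we list what remains open.

\section{Liftable Geometric Constructions}
A \emph{construction} in dimension $n$ is a finite list of
\emph{elements}, each of them a point or a hyperplane. Some $m$ of
them are the \emph{inputs}. Every other element has $n$
\emph{parents}, which are earlier elements of the opposite type. It is
computed from them in one \emph{step}, classically as the vector of
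signed maximal minors and tropically as the vector of tropical maximal
minors. For $n=2$ these are $X\times Y$ and $x\otimes y$. We always
assume that the parents of each element are linearly independent for
generic classical input. The \emph{graph} of an element has this
element and its ancestors as vertices, each one linked to its parents.
The construction is \emph{admissible} if all these graphs are trees.

\begin{defn}
A \emph{lift} of a tropical input $w\in\R^{m(n+1)}$ is a vector
$X\in(\K^*)^{m(n+1)}$ with $T(X)=w$. It is \emph{good} if every
element constructed from $X$ has non-zero coordinates and
tropicalizes, up to an additive constant, to the element constructed
from $w$. A construction is \emph{liftable} if every $w$ has a good
lift. We say that $w$ is \emph{independent} if its coordinates are
linearly independent over $\Q$.
\end{defn}

Independent inputs are dense. For an element $x$, let $x(w)$ be the
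vector computed tropically, and let $F_x$ be the vector of integer
polynomials computed classically from indeterminate inputs. We have
$F_x\neq0$. Permuting the coordinates of all the inputs permutes those
of $F_x$ up to sign, so no coordinate $F_{x,k}$ is zero.

For a polynomial $f\neq0$, let $f^t(w)$ be the maximum of
$\langle e,w\rangle$ over the exponents $e$ of $f$. The terms that
attain it make up the \emph{initial form} of $f$. A lift $X$ satisfies
$T(f(X))=f^t(w)$ exactly when the initial form does not vanish at
$Pc(X)$. If $w$ is independent, the initial form is a single term, so
the equality holds for every lift. The next two propositions are
elementary consequences of this remark, in the spirit of the
pseudo-determinants of \cite{Tab05}.

\begin{prop}\label{crit}
For a construction in any dimension, the following are equivalent.
\begin{enumerate}
\item It is liftable.
\item Every independent input has a good lift.
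\item For every element $x$ and all $k,l$, the functions
$F_{x,k}^t+x_l$ and $F_{x,l}^t+x_k$ of $w$ are equal.
\item For every $w$ there is a non-empty Zariski open set
$U\subseteq(\C^*)^{m(n+1)}$ such that every lift with principal
coefficients in $U$ is good.
\end{enumerate}
\end{prop}
\begin{proof}
Clearly 4 implies 1 and 1 implies 2. If 2 holds, the equalities in 3
hold at every independent $w$, and so everywhere by continuity. If 3
holds, take for $U$ the set where no initial form of any $F_{x,k}$
vanishes.
\end{proof}

The functions in 3 are support functions of computable lattice
polytopes, so liftability is decidable. Condition 3 also shows that it
can be checked separately on the graph of each element.

Let $\cC_0$ have inputs $y_1,\dots,y_m$. Let $\cC_1,\dots,\cC_m$ be
constructions with pairwise disjoint sets of inputs, and let $x_i$ be
an element of $\cC_i$ of the same type as $y_i$. Their
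\emph{composition} performs $\cC_1,\dots,\cC_m$ and then performs
$\cC_0$ on $x_1,\dots,x_m$.

\begin{prop}\label{comp}
A composition of liftable constructions is liftable.
\end{prop}
\begin{proof}
Fix a tropical input and a good lift for each $\cC_i$, $i\geq1$. Given
$\theta_i\in(\C^*)^{n+1}$, multiply coordinatewise the input points of
$\cC_i$ by $\theta_i$ and its input hyperplanes by $\theta_i^{-1}$.
Up to scalars, every element of $\cC_i$ changes by the same rule, so
the lift stays good. In this way the principal coefficients of the
lifts of $x_1,\dots,x_m$ can be prescribed freely. We choose them in
the set $U$ that proposition \ref{crit} gives for $\cC_0$.
\end{proof}

A single step on free inputs satisfies condition 3, so this recovers
the General Lift theorem. From now on $n=2$. The following special
inputs will give us obstructions. A point or line $[0:0:h]$ is called
\emph{vertical}, of \emph{height} $h$. For a lift $X$ of it, put
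$r(X)=Pc(X_1/X_2)$ if it is a point, and $r(X)=Pc(-X_2/X_1)$ if it is
a line.

\begin{lem}\label{height}
Let $x,y$ be vertical elements of the same type, of heights $h\leq h'$,
with lifts $X,Y$. Then $x\otimes y$ is vertical of height $-h'$. If
$h<h'$ and $X\times Y$ tropicalizes to $x\otimes y$, then
$r(X\times Y)=r(X)\neq r(Y)$.
\end{lem}
\begin{proof}
We have $(0,0,h)\otimes(0,0,h')=(h',h',0)$. If $h<h'$, the first two
coordinates of $X\times Y$ have the same principal terms as $X_2Y_3$
and $-X_1Y_3$, so they tropicalize to $h'$. The third one
tropicalizes to $0$ only if $r(X)\neq r(Y)$.
\end{proof}

Given $\cC$, define its \emph{subdivision} $\cC^\sharp$ as follows.
For each element $z$ and each parent $x$ of $z$, add two new inputs
$u,v$, and use $x'=(x\otimes u)\otimes v$ in place of $x$ as a parent
of $z$. This lengthens the cycles and creates no new ones.

\begin{prop}\label{subdiv}
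$\cC$ is admissible if and only if $\cC^\sharp$ is liftable.
\end{prop}
\begin{proof}
If $\cC$ is admissible then so is $\cC^\sharp$. Otherwise there are two
directed paths in $\cC$ from an element $s$ to an element $z$ that
meet only at their ends. Mark all their edges except the last edge of
the second path. Give height $0$ to the inputs of $\cC$ and height $2$
to every $u$. Give $v$ height $0$ on marked edges and height $-1$ on
the others.

By lemma \ref{height} and induction, $x'$ has height $0$ on marked
edges and $1$ on the others, and the constructed elements of $\cC$
have height $-1$. In a good lift, $x'$ has the same value of $r$ as
$x$, and this value passes along every marked edge. So both parents of
$z$ have the same value of $r$ as $s$. Their heights are $0$ and $1$,
which contradicts lemma \ref{height}.
\end{proof}

Hence a weaker hypothesis than admissibility has to depend on more
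than the pattern of the cycles. We find one in the geometry of the
quadrangle.

\section{Constructions from Four Points}
Let the inputs be four points $A,B,C,D$. The \emph{model} of an element
is the point or line of $\mathbb{P}^2(\Q)$ obtained by performing the
construction on
\[A=[1:0:0],\quad B=[0:1:0],\quad C=[0:0:1],\quad D=[1:1:1].\]
These four \emph{vertices} span six \emph{sides}. Opposite sides meet
in the three \emph{diagonal points} $[0:1:1]$, $[1:0:1]$, $[1:1:0]$.
The vertices and the diagonal points are the seven \emph{special
points}. Each side contains three special points, each vertex lies on
three sides, and each diagonal point lies on two.

\begin{defn}
We read the following conditions on the models. An intersection step is
\emph{safe} if every side through the resulting point is one of its
parents. A join step is \emph{safe} if its parents are two vertices,
or if every special point on the resulting line is one of its parents.
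A construction is \emph{safe} if all its steps are.
\end{defn}

Let $\mathcal{O}=\{x\in\K: T(x)\leq0\}$, with residue field $\C$. A
vector in $\mathcal{O}^3$ is \emph{primitive} if its reduction is not
zero. Every point or line has a primitive representative, unique up to
a unit. We say that the step on $X,Y$ \emph{commutes} if
$T(X\times Y)$ and $T(X)\otimes T(Y)$ differ by a constant.

\begin{lem}\label{prim}
Let $X,Y\in(\K^*)^3$ be primitive, with non-proportional reductions.
Then $X\times Y$ is primitive and, coordinatewise,
\begin{equation}\label{ineq}
T(X\times Y)\leq T(X)\otimes T(Y).
\end{equation}
The step commutes if and only if equality holds in all three
coordinates. Equality holds in each coordinate where $X\times Y$ is a
unit.
\end{lem}
\begin{proof}
The reduction of $X\times Y$ is the cross product of the reductions.
The ultrametric inequality gives (\ref{ineq}), whose right side is at
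most $0$. So both sides have largest coordinate $0$.
\end{proof}

A \emph{translation} adds a vector $\xi\in\R^3$ to all points and
subtracts it from all lines. It is the tropicalization of a diagonal
projectivity, so it does not affect the existence of good lifts. We
use it to put four points in a normal form.

\begin{defn}
Four tropical points, written as the rows of a $4\times3$ matrix $W$,
are \emph{centered} if $W\leq0$, each column has exactly two zeros,
and the three pairs of rows so defined are the edges of a spanning
tree on $\{A,B,C,D\}$.
\end{defn}

These trees are the linkage trees of Sturmfels and Zelevinsky
\cite{SZ}. The transportation problem in the next proof is the one
used by Com\u{a}neci and Joswig \cite{CJ} to compute tropical medians.

\begin{lem}\label{center}
An independent input of four points can be centered by a translation
$\xi$ and a change of representatives. The six non-zero entries of $W$
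are then distinct, and the $\xi_k$ can be taken to be integer
combinations of the twelve original coordinates.
\end{lem}
\begin{proof}
Maximize $\sum w_{Pk}f_{Pk}$ over the non-negative $4\times3$ matrices
$f$ with row sums $3$ and column sums $4$. The support of an optimal
vertex is a forest in the complete bipartite graph $K_{4,3}$. A
component with $i$ rows and $j$ columns satisfies $3i=4j$, so the
forest is a spanning tree, with six edges. As $f_{Pk}\leq3$, each
column meets at least two edges, hence exactly two.

By linear programming duality there are $\alpha_P,\xi_k$ such that
$W_{Pk}=w_{Pk}+\alpha_P+\xi_k\leq0$, with equality on the support. If
we normalize $\xi_1=0$, these numbers are integer combinations of the
six $w_{Pk}$ on the support. By independence, the other six $W_{Pk}$
are non-zero and distinct.
\end{proof}

\begin{lem}\label{frame}
For any lift of four centered points, the projectivity that sends the
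model vertices to the lifted points is given by a matrix
$M\in GL_3(\mathcal{O})$. Under the reduction of $M$, the coordinate
lines correspond to three non-concurrent sides $\ell_1,\ell_2,\ell_3$,
which depend only on $W$. Every such triangle of sides arises from
some centered input.
\end{lem}
\begin{proof}
Delete one point and take it as the root of the tree. The other three
points can be matched with incident edges in only one way, each with
the edge that leads towards the root. So each $3\times3$ minor of the
reduced lift has exactly one non-zero term. The reductions are
therefore in general position, which gives $M\in GL_3(\mathcal{O})$.

The $k$-th coordinate line contains the reductions of the two points
that are not on the $k$-th edge. Finally, three sides are
non-concurrent exactly when the complementary pairs of vertices form a
spanning tree.
\end{proof}

Let $o_k$ be the corner of this triangle opposite to $\ell_k$. It is a
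special point. The lift of a point with model $v$ is the primitive
vector $\widetilde v=Mv$, and the lift of a line with model $\lambda$
is the primitive vector $\widetilde\lambda=\lambda M^{-1}$. Thus
\begin{equation}\label{unit}
\widetilde v_k\text{ is a unit}\iff v\notin\ell_k,\qquad
\widetilde\lambda_k\text{ is a unit}\iff o_k\notin\lambda.
\end{equation}
The two parents of an element have different models, so their lifts
have non-proportional reductions, as lemma \ref{prim} requires.

\begin{thm}\label{four}
A construction from four points is liftable if and only if it is safe.
\end{thm}
\begin{proof}
Suppose first that the join $\lambda$ of $v$ and $v'$ is not safe. If
$\lambda$ is a side, it contains a vertex $o_3\neq v,v'$, and we let
$\ell_1,\ell_2$ be the other two sides through $o_3$. If $\lambda$ is
not a side, it contains a special point $o_3\neq v,v'$, and we let
$\ell_1,\ell_2$ be any two sides through $o_3$. Choose a side $\ell_3$
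that misses $o_3$, and a centered input with this triangle. Neither
$v$ nor $v'$ lies on $\ell_1\cup\ell_2$. By (\ref{unit}), for every
lift the third coordinate of (\ref{ineq}) is negative on the left and
zero on the right. So no lift is good.

Suppose next that $v=\lambda\cap\lambda'$ lies on a side
$\ell_3\neq\lambda,\lambda'$. Choose two special points $o_1,o_2\neq v$
on $\ell_3$, and sides $\ell_2\ni o_1$ and $\ell_1\ni o_2$ different
from $\ell_3$. These three sides form a triangle, and neither
$\lambda$ nor $\lambda'$ contains $o_1$ or $o_2$. As before, a
centered input with this triangle has no good lift.

Now let the construction be safe. By proposition \ref{crit} it is
enough to consider an independent input, which we center by lemma
\ref{center}. Take any lift. We prove, step by step, that (\ref{ineq})
is an equality. By symmetry we only look at the third coordinate, and
by lemma \ref{prim} we may assume that this coordinate of the result
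is not a unit.

\emph{Intersections.} The result $v$ lies on $\ell_3$, so $\ell_3$ is
a parent. Let $P,Q$ be the vertices on $\ell_3$ and put
$\gamma=\max(W_{P3},W_{Q3})$. A safe step cannot produce a vertex, so
$\widetilde v$ is a combination of $\widetilde P$ and $\widetilde Q$
with unit coefficients. Since $W_{P3}\neq W_{Q3}$, we get
$T(\widetilde v_3)=\gamma$. On the other hand, the first two
coordinates of $\widetilde P\times\widetilde Q$ have $T\leq\gamma$. So
the right side of (\ref{ineq}) is at most $\gamma$, and equality holds.

\emph{Joins of two vertices $P,Q$.} The two terms of
$\widetilde P_1\widetilde Q_2-\widetilde P_2\widetilde Q_1$ have
different orders, because the original input is independent.

\emph{Other joins.} The resulting line contains $o=o_3$, so $o$ is a
parent. The line is not a side, since a side has three special points.
So the other parent is not on $\ell_1\cup\ell_2$, and its first two
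coordinates are units. It is then enough to prove that
$T(\widetilde o_1)\neq T(\widetilde o_2)$, where $\widetilde o_1$ and
$\widetilde o_2$ are the first two coordinates of $\widetilde o$. If
$o$ is a vertex, these are two of the six distinct entries of $W$. If
$o$ is a diagonal point, we can name the vertices so that $\ell_1=CD$,
$\ell_2=AB$ and the rows of $W$ are
\[A=(0,*,*),\quad B=(0,*,0),\quad C=(*,0,0),\quad D=(*,0,*),\]
where each $*$ is negative. Put $\alpha=\max(W_{A2},W_{B2})$ and
$\beta=\max(W_{C1},W_{D1})$. Then
\[T(\widetilde A\times\widetilde B)=(\alpha',0,\alpha),\qquad
T(\widetilde C\times\widetilde D)=(0,\beta',\beta),\]
with $\alpha'\leq\alpha<0$ and $\beta'\leq\beta<0$. Taking the cross
product of these two lines gives $T(\widetilde o)=(\beta,\alpha,0)$,
and $\alpha\neq\beta$.
\end{proof}

Safety restricts how an element is obtained. It does not restrict
which elements can be obtained.

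\begin{thm}\label{rewire}
For every construction $\cC$ from four points there is a liftable
construction $\cC'$ from the same points, with at most twelve more
steps, such that each element of $\cC$ is classically equal to an
element of $\cC'$. In particular, for any four tropical points, $\cC'$
yields a tropical configuration with all the point--line incidences
that hold identically in $\cC$.
\end{thm}
\begin{proof}
Start with the six sides, the three diagonal points and the three
lines that join two diagonal points. These twelve steps are safe. For
instance, the only special points on the line $x=y+z$ are its parents
$[1:1:0]$ and $[1:0:1]$. We now have every point that lies on two
sides and every line that contains two special points.

Go through the elements of $\cC$ in order. If the model of an element
is already present, use the existing element. Otherwise, a new point
lies on at most one side. If there is such a side and it is not a
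parent, substitute it for one of the parents. The point does not
change and the step becomes safe. Dually, a new line contains at most
one special point, which we make one of its parents. The resulting
construction is liftable by theorem \ref{four}. Elements with the same
model are classically equal, and tropicalization preserves incidence.
\end{proof}

By duality the same results hold for four input lines. Together with
propositions \ref{crit} and \ref{comp}, theorem \ref{four} gives the
following statement for any number of inputs. The General Lift theorem
of \cite{Tab05} in the plane is the case where only single steps are
used.

\begin{thm}[General Lift with cycles]\label{general}
Suppose that the construction of each element from the inputs is an
iterated composition of single steps and of safe constructions from
four points or four lines. Then, for every tropical input, all lifts
with principal coefficients in a certain non-empty Zariski open set
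are good. \qed
\end{thm}

As an application, we transfer Desargues' theorem for a triangle and a
cevian triangle of it. None of the points $X,Y,Z$ below has a tree as
its graph.

\begin{cor}
Let $A,B,C,D$ be any four tropical points, and put
\begin{align*}
A'&=(A\otimes D)\otimes(B\otimes C),& X&=(B\otimes C)\otimes(B'\otimes C'),\\
B'&=(B\otimes D)\otimes(C\otimes A),& Y&=(C\otimes A)\otimes(C'\otimes A'),\\
C'&=(C\otimes D)\otimes(A\otimes B),& Z&=(A\otimes B)\otimes(A'\otimes B').
\end{align*}
Then the three stable lines $X\otimes Y$, $Y\otimes Z$, $Z\otimes X$
coincide.
\end{cor}
\begin{proof}
The models of $X,Y,Z$ are $[0:1:-1]$, $[1:0:-1]$, $[1:-1:0]$. Each of
them lies on just one side, which is one of its parents. All three lie
on $x+y+z=0$, which contains no special point. So the construction is
safe, and the three lines are tropicalizations of the same line.
\end{proof}

\begin{ej}
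In affine coordinates, take $A=(-1,0)$, $B=(2,-3)$, $C=(0,-1)$ and
$D=(-3,3)$. Then $C'=(0,0)$ and $B'=(2,2)$. Infinitely many tropical
lines contain these two points, and this persists when the input is
perturbed. So a safe step can fail to be transversal on an open set of
inputs. A general lift still selects the stable line.
\end{ej}

Theorem \ref{rewire} does not extend to five points.

\begin{prop}\label{five}
There is a point, constructible from five points $A,B,C,D,E$, that is
not classically equal to an element of any liftable construction, even
one with auxiliary inputs.
\end{prop}
\begin{proof}
If $E=[x:y:z]$ in the frame $A,B,C,D$, let $P=[x^2:y^2:0]$. It is
constructible by von Staudt's multiplication (see \cite{RG}). Writing
brackets for determinants,
\[P=[ACE]^2[BCD]\,B-[BCE]^2[ACD]\,A.\]
Take vertical inputs, with height $3$ for $A$, height $1$ for $E$ and
height $0$ for all the others. For a general lift, each bracket
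tropicalizes to the largest of its three heights. So the coefficients
of $B$ and $A$ tropicalize to $6$ and $5$, and $T(P)=(6,6,8)$ has
height $2$. By lemma \ref{height}, every tropically constructed
element has height $0$, $\pm1$ or $\pm3$. Hence a construction of $P$
cannot satisfy condition 4 of proposition \ref{crit}.
\end{proof}

\section{Deciding Liftability}
Once a quadrangle is centered, any further point of an independent
input reduces to a corner of the triangle of lemma \ref{frame}. We use
this choice of a corner as a truth value, and compute with it in the
residue plane by von Staudt's constructions.

\begin{thm}\label{hard}
It is coNP-hard to decide whether a plane construction whose inputs
are points is liftable.
\end{thm}
\begin{proof}
From a 3-CNF formula $\varphi$ in $m$ variables we build, in
polynomial time, a construction that is liftable if and only if
$\varphi$ is unsatisfiable. In the model plane, call a point
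\emph{clean} if it lies on no side, and call a line \emph{clean} if it
contains no special point. We write $\vee$ for joins and $\wedge$ for
intersections.

\emph{Constants.} These do not depend on $\varphi$. Choose new
rational coordinates in the model plane, with points $(x,y,z)$ and
lines $\langle a,b,c\rangle$, and put $P_s=(s,0,1)$. A generic choice
ensures that
\[(0,0,1),\ (0,1,0),\ (0,1,1),\qquad
\langle1,0,0\rangle,\ \langle0,1,0\rangle,\ \langle1,1,0\rangle\]
are clean, and that $P_0$ is not collinear with two special points.
Fix a clean rational point $G\neq P_0$ on $P_0\vee A$. Then
$\det(P_0,G,o)\neq0$ for every special point $o\neq A$. If we take
integer coordinate vectors, all these conditions say that finitely
many integers are not zero. Let $\pi$ be a prime that divides none of
them, and let $I=\pi\mathbb{Z}_{(\pi)}\subset\Q$.

\emph{Arithmetic.} For all $r,s$, put
$R_r=\bigl((0,1,1)\vee P_r\bigr)\wedge\langle0,0,1\rangle$. Then
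\begin{align*}
P_{r+s}&=\Bigl(R_r\vee\bigl(((0,1,0)\vee P_s)\wedge\langle0,1,-1\rangle\bigr)\Bigr)\wedge\langle0,1,0\rangle,\\
P_{rs}&=\Bigl(R_r\vee\bigl(((1,-1,0)\vee P_s)\wedge\langle1,0,0\rangle\bigr)\Bigr)\wedge\langle0,1,0\rangle.
\end{align*}
Indeed, the two parents are always distinct, and the successive
results are
\begin{gather*}
\langle1,r,-r\rangle,\ (r,-1,0);\qquad
\langle1,0,-s\rangle,\ (s,1,1),\ \langle1,r,-r-s\rangle,\ P_{r+s};\\
\langle1,1,-s\rangle,\ (0,s,1),\ \langle1,r,-rs\rangle,\ P_{rs}.
\end{gather*}
If $r,s\in I$, then modulo $I$ each result is, up to sign, one of the
six clean vectors above. By the choice of $\pi$, it is clean. For the
same reason, if $s\in I$ then $P_s\vee G$ contains no special point
other than $A$. It contains $A$ exactly when $s=0$, because $G\vee A$
meets $\langle0,1,0\rangle$ only at $P_0$.

The point $N=(0,\pi,1)$ is also clean. For a special point $o=(x,y,z)$
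we have
\[(N\vee o)\wedge\langle0,1,0\rangle=P_{\tau(o)},\qquad
\tau(o)=\frac{\pi x}{\pi z-y}\in I.\]
As $N$ is not on the side $AB$, we have $\tau(A)\neq\tau(B)$.

\emph{The construction.} To a literal in the $i$-th variable, attach
the factor $s_i-\tau(A)$ if it is positive and $s_i-\tau(B)$ if it is
negative. Let $f(s_1,\dots,s_m)$ be the sum, over the clauses, of the
square of the product of the factors of the clause. A satisfying
assignment gives a zero of $f$ in $\{\tau(A),\tau(B)\}^m$. Conversely,
a rational zero of $f$ gives a satisfying assignment, in which the
$i$-th variable is true when $s_i=\tau(A)$.

The inputs are $A,B,C,D,Q_1,\dots,Q_m$. Every rational point and line
is constructible from the quadrangle. So, by theorem \ref{rewire}, a
fixed liftable construction produces $G$, $N$, $P_{-\tau(A)}$,
$P_{-\tau(B)}$ and the constant points and lines in the formulas
above. Next we construct the points
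$(N\vee Q_i)\wedge\langle0,1,0\rangle$. We use them as the $P_{s_i}$
and construct $P_{f(s)}$ by additions and multiplications. The last
step joins $P_{f(s)}$ to $G$.

\emph{Correctness.} Consider an input in which $A,B,C,D$ are centered
and each $Q_i$ has three distinct coordinates. By lemma \ref{center},
every independent input can be brought to this form. Take any lift,
and identify the residue plane with the model plane by lemma
\ref{frame}. Then $Q_i$ reduces to the corner $o^{(i)}=o_k$, where $k$
is the index of its largest coordinate. The step $N\vee Q_i$ commutes,
since the lift of $N$ has unit coordinates and those of $Q_i$ have
distinct orders.

In this step and all later ones, the parents have distinct reductions.
So the classical construction is well defined, and it reduces to the
computation above with $s_i=\tau(o^{(i)})\in I$. A primitive vector
with clean reduction has unit coordinates. By lemma \ref{prim}, every
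later step commutes, except perhaps the last.

If $\varphi$ is unsatisfiable, then $f(s)\neq0$, so the last line is
clean as well. For an independent input, every lift is good for the
fixed initial part. Hence it is good for the whole construction, which
is liftable by proposition \ref{crit}.

If $\varphi$ is satisfiable, take a centered input whose triangle has
corners $A,B,C$, and choose the $Q_i$ so that $o^{(i)}\in\{A,B\}$ and
$f(s)=0$. For every lift, the parents of the last line have unit
coordinates. The line itself reduces to a line through the corner $A$,
so one of its coordinates is not a unit. By lemma \ref{prim}, no lift
is good.
\end{proof}

\section{Stable Pappus' Theorem}
Let $\pt1,\dots,\pt5\in\R^3$ be five tropical points. The constructive
Pappus' theorem of \cite{Tab05} says that the lines
\begin{align*}
a''&=\pt1\otimes((\pt2\otimes\pt4)\otimes(\pt3\otimes\pt5)),\\
b''&=\pt2\otimes((\pt3\otimes\pt4)\otimes(\pt1\otimes\pt5)),\\
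c''&=\pt3\otimes((\pt1\otimes\pt4)\otimes(\pt2\otimes\pt5))
\end{align*}
have a common point. In this section we evaluate $\otimes$ on vectors
and never renormalize. The stable intersection of two of the lines
need not be a common point.

\begin{ej}
For $\pt1=\pt4=(0,0,1)$ and $\pt2=\pt3=\pt5=(0,0,0)$ we get
$a''=b''=(2,2,1)$ and $c''=(1,1,1)$. The point $a''\otimes b''=(3,3,4)$
is not on $c''$.
\end{ej}

Let $F_a,F_b,F_c$ be the polynomial vectors given by the same three
expressions with $\times$ in place of $\otimes$. The identity in the
next lemma is an algebraic form of the classical theorem.

\begin{lem}\label{sum}
We have $F_a+F_b+F_c=0$. In the $k$-th coordinate of each of these
vectors, every monomial has coefficient $\pm1$, takes one coordinate
from each input, and uses the index $k$ once and the other two indices
twice. Moreover $F_a^t=a''$, $F_b^t=b''$ and $F_c^t=c''$.
\end{lem}
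\begin{proof}
A linear change of coordinates acts on the three vectors by the same
linear map. So we may take $\pt1,\pt2,\pt3$ to be the standard basis,
$\pt4=x$ and $\pt5=y$. The vectors are then
\[(0,-x_3y_1,x_1y_2),\qquad(x_2y_3,0,-x_1y_2),\qquad(-x_2y_3,x_3y_1,0),\]
and their sum is zero.

A term in the formal expansion of one of the three trees assigns an
index to each node, in such a way that a node and its two parents get
three different indices. This gives the count of indices. The indices
of the inputs determine all the others, so different terms have
different monomials and nothing cancels.
\end{proof}

We read indices modulo $3$. Put $\delta_k(u)=u_{k+1}-u_{k+2}$ if $u$ is
a point, and $\delta_k(u)=u_{k+2}-u_{k+1}$ if $u$ is a line. Then
$\delta_1+\delta_2+\delta_3=0$. The two terms in the $k$-th coordinate
of $x\otimes y$ are equal exactly when $\delta_k(x)=\delta_k(y)$. For
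two lines, this means that they share a half-line. The key fact is
that the three lines do not share one.

\begin{lem}\label{notie}
For an independent input and any $k$, the numbers $\delta_k(a'')$,
$\delta_k(b'')$, $\delta_k(c'')$ are not all equal.
\end{lem}
\begin{proof}
Say that $z=x\otimes y$ \emph{inherits $i$ from $x$} if $y-x$ has a
strict maximum at the coordinate $i$. The formula for $\otimes$ then
gives $\delta_i(z)=\delta_i(x)$. This notion is invariant under
translations.

Put $H_i(u)=u_i-\max(u_{i+1},u_{i+2})$. If $z$ inherits $i$ from $x$
and $\delta_i(x)=0$, then $H_i(y)>H_i(x)$ and $H_i(z)=-H_i(y)$. If
$z\otimes y'$ in turn inherits $i$ from $z$, it follows that
$H_i(y)+H_i(y')>0$. On the other hand, a point $Q'$ on a line $L$
satisfies $H_i(Q')+H_i(L)\leq0$, since otherwise $Q'+L$ has a strict
maximum at $i$. We obtain:
\begin{itemize}
\item[($*$)] Suppose that $\delta_i(x)=0$ and that $i$ is inherited
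from $x$ to $x\otimes y$ and on to $(x\otimes y)\otimes y'$. Let $Q$ be
the point and $L$ the line among $y,y'$. Then $H_i(Q)>H_i(Q')$ for
every point $Q'$ on $L$.
\end{itemize}

At each node $z=x\otimes y$ of the three trees, $x$ and $y$ depend on
disjoint sets of inputs. By independence, the coordinates of $y-x$ are
distinct. So $z$ inherits one index $i$ from $x$ and another index $j$
from $y$, and for the third index $l$ we have
$\delta_l(z)=-\delta_i(x)-\delta_j(y)$. Applying these rules from the
root, we get an expansion
\[\delta_k(a'')=\sum_{P\in S}\varepsilon_P\,\delta_{k_P}(P),\qquad
\emptyset\neq S\subseteq\{\pt1,\dots,\pt5\}.\]
Call a node where the third rule is used a \emph{branching}. The sign
$\varepsilon_P$ is $-1$ raised to the number of branchings between $P$
and the root. The index $k_P$ is inherited along the path from $P$ up
to and including the first branching, or the root if there is none.

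Suppose that the three numbers are equal. By independence, $S$,
$\varepsilon_P$ and $k_P$ are the same for the three trees. We rule out
every $S$, using that the permutations $(\pt1\,\pt2\,\pt3)$ and
$(\pt2\,\pt3)(\pt4\,\pt5)$ permute the trees.

\emph{Case $|S|\geq4$.} The expansion is the difference of the weights
of the initial monomials of the coordinates $k+2$ and $k+1$. So, for
$P\in S$, the pair $(\varepsilon_P,k_P)$ determines the index of $P$ in
the initial monomial of the coordinate $k+1$. The count in lemma
\ref{sum} determines the remaining index, if there is one. Hence one
monomial occurs in that coordinate of all of $F_a,F_b,F_c$. But three
numbers $\pm1$ cannot add up to zero.

\emph{Case $|S|=3$.} Exactly one sign is negative, that of the input
which is separated from the other two at the branching nearest to the
root. If $S$ contains one of $\pt1,\pt2,\pt3$, this input plays that
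role in the tree where it is a parent of the root. So $S$ contains
only one of them, say $S=\{\pt1,\pt4,\pt5\}$. Then the negative sign
belongs to $\pt1$ in $a''$ and to $\pt4$ in $b''$, a contradiction.

\emph{Case $|S|\leq2$.} By symmetry there are three possibilities. In
each we follow one input $P\in S$, translate so that
$\delta_{k_P}(P)=0$, write $H=H_{k_P}$ and apply ($*$).
\begin{itemize}
\item $\pt1\in S\subseteq\{\pt1,\pt2,\pt3\}$. Take $x=P=\pt1$. The tree
$b''$ gives $H(\pt5)>H(\pt4)$, and $c''$ gives $H(\pt4)>H(\pt5)$.
\item $\pt4\in S\subseteq\{\pt4,\pt5\}$. Take $x=P=\pt4$. The three
trees give $H(\pt2)>H(\pt3)$, $H(\pt3)>H(\pt1)$ and $H(\pt1)>H(\pt2)$.
\item $S=\{\pt1,\pt4\}$. Take $P=\pt4$. The tree $b''$, with $x=\pt4$,
gives $H(\pt3)>H(\pt1)$. The tree $a''$, with $x=\pt2\otimes\pt4$,
$y=\pt3\otimes\pt5$ and $y'=\pt1$, gives $H(\pt1)>H(\pt3)$.
\end{itemize}
Each of these is a contradiction.
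\end{proof}

\begin{thm}[Stable Pappus' Theorem]\label{pappus}
For any five tropical points, the coordinatewise minimum
\[\pt9=\min(a''\otimes b'',\ b''\otimes c'',\ c''\otimes a'')\]
is a common point of $a''$, $b''$, $c''$. For a general lift, it is the
tropicalization of the classical point of concurrence. For an
independent input, it is the only common point. Hence $\pt9$ is the
unique choice of a common point that depends continuously on the five
points.
\end{thm}
\begin{proof}
Adding a constant to one input adds twice that constant to all three
vectors in the minimum, so $\pt9$ is a well defined point. By lemma
\ref{sum},
\[F:=F_a\times F_b=F_b\times F_c=F_c\times F_a.\]
Take a lift of an independent input. Then $T(F_k)$ is at most the
$k$-th coordinate of each of the three tropical products. It is equal
to it for any pair of lines with different values of $\delta_k$, and
such a pair exists by lemma \ref{notie}. So $F^t=\pt9$ for independent
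inputs, and by continuity for all inputs.

Therefore, for any input, a general lift satisfies $T(F)=\pt9$,
$T(F_a)=a''$, $T(F_b)=b''$ and $T(F_c)=c''$. The point $F$ lies on the
three classical lines, so $\pt9$ lies on the three tropical ones.

Finally, let $P\neq Q$ be two common points. After exchanging them if
necessary, $Q-P$ has a strict maximum at some coordinate $k$. Let $L$
be a line through both. The maximum of $P+L$ is not attained at $k$,
since otherwise $Q+L$ would have a strict maximum. So it is attained
at the other two coordinates, that is, $\delta_k(L)=\delta_k(P)$. This
holds for $L=a'',b'',c''$, so by lemma \ref{notie} the input is not
independent. The last assertion follows because independent inputs are
dense.
\end{proof}

\section{Conclusions}
Cycles in the construction graph are not in themselves an obstruction
to lifting. For four points the exact obstruction is an unintended
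incidence with the complete quadrangle, and it can always be avoided.
For five points it may be impossible to avoid an obstruction, and in
general it is hard to recognize one. Theorem \ref{pappus} shows that a
classical point can have a simple tropical formula even when its usual
construction does not lift.

We leave three questions open. The first is the exact complexity of
liftability, which we have only shown to be decidable and coNP-hard.
The second is whether there are liftable constructions that are not
admissible in dimension $n\geq3$. The third is the same question for
plane constructions over fields of residue characteristic $2$. There
the three diagonal points have collinear reductions, and the first
argument in the proof of theorem \ref{four} shows that the join of two
of them does not always lift.

\end{document}
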